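\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb,amsthm,mathrsfs,enumitem,tikz}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xs}{\mathscr X}
\newcommand{\Ms}{\mathscr M}
\newcommand{\Hs}{\mathscr H}
\newcommand{\Ar}{\mathcal A}

\begin{document}

\title{Nucleation and branching of cracks in anti-plane shear fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct energy minimizing anti-plane shear fronts in a clamped slab at all loads above a threshold, for generalized neo-Hookean materials of finite strength and with no ellipticity assumption at finite strain. The fronts eventually crack if and only if the complementary energy at the limiting stress is finite, and we characterize the load at which this first happens. At large but finite loads the crack severs the slab completely. It runs straight across and then branches near each wall into two asymptotically circular arcs, whose radius and opening we compute.
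\end{abstract}

\maketitle

\section{Introduction}

An elastic slab that is clamped along its faces, and loaded by a force depending on the displacement, can come to rest with its two ends displaced in opposite directions. We take the reference configuration to be $\Omega\times\R$, where $\Omega:=\R\times(-\ell,\ell)$ and $\ell:=\pi/2$, and study deformations $\operatorname{id}+u(x,y)e_z$. An equilibrium for which $u$ has different limits as $x\to\pm\infty$ is an \emph{anti-plane shear front}.

Chen, Walsh, and Wheeler constructed small fronts in \cite{CWW1}. In \cite{CWW2} they continued them to arbitrarily large loads for materials that stiffen under shear. They left open what happens when ellipticity degenerates, and singled out its connection with the formation of cracks. Hogancamp \cite{Hog} later found curves of localized equilibria along which ellipticity is lost in the limit. Continuation through smooth solutions has to stop at that point, and so cannot tell whether a crack appears.

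We answer this question for energy minimizing fronts under a bistable load. The deciding property turns out to be independent of ellipticity. It is the finiteness of a single material constant $\kappa$, the largest complementary energy density that the material can store. When $\kappa<\infty$, an initially flawless body cracks at a load that we characterize exactly. At larger loads it comes apart along a branched curve. Neither the crack nor its path is prescribed in advance.

The closest earlier results on spontaneous discontinuities are one-dimensional. Discontinuous transitions for bistable equations with saturating flux were found by Kurganov and Rosenau \cite{KR} and treated variationally by Bonheure, Obersnel, and Omari \cite{BOO}. Fracture of a bar was obtained through global bifurcation by Rosakis, Healey, and Alyanak \cite{RHA}; see also \cite{GH}, where two-dimensional bodies are named as a goal. In the plane, Alves and Isneri \cite{AI} construct heteroclinic solutions for the mean curvature operator when the wells are close together, and these are $C^{1}$. The work of Knowles and Sternberg \cite{Kn,KS} concerns the field near a crack that is already present. The condition $\kappa=\infty$ is known from the Dirichlet problem without body force. Building on Serrin \cite{Se}, Beck, Bul\'i\v cek, and Maringov\'a \cite{BBM} show, for a class of strictly convex integrands, that it is equivalent to Lipschitz solvability on all regular domains. We know of no earlier proof of complete fracture or of branching for such models.

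\subsection{The model}
For an incompressible generalized neo-Hookean solid in anti-plane shear, the stored energy density is a function $\phi(|\nabla u|)$. Under the axial body force $\lambda f(u)$, smooth equilibria satisfy
\begin{equation}\label{pde}
\nabla\cdot\Big(\phi'(|\nabla u|)\frac{\nabla u}{|\nabla u|}\Big)+\lambda f(u)=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
In the notation of \cite{CWW2}, $\phi(p)=\frac12\mathcal W(p^2)$ and $b=-\lambda f$, with the load parameter shifted by one.

To allow for discontinuities we use the standard relaxation of the energy. Let $\Phi$ be the convex envelope of $p\mapsto\phi(|p|)$, and put
\[
\sigma:=\liminf_{p\to\infty}\frac{\phi(p)}p,\qquad F(t):=\int_0^tf .
\]
Let $\Xs$ be the set of bounded $v\in BV_{\rm loc}(\R^2)$ that vanish for $|y|>\ell$. For $v\in\Xs$ and a bounded open interval $J$, define
\[
\Phi(Dv):=\Phi(|\nabla v|)\,dx\,dy+\sigma|D^sv|,\qquad
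E_\lambda(v;J):=\Phi(Dv)(J\times\R)-\lambda\int_{J\times\R}F(v),
\]
where $D^sv$ is the singular part of $Dv$. A \emph{crack} is a jump of $v$, either inside $\Omega$ or along the walls $y=\pm\ell$. It costs $\sigma$ per unit length and unit opening, as in the cohesive model of \cite{BCS}.

We call $u\in\Xs$ \emph{minimal} if $E_\lambda(u;J)\le E_\lambda(v;J)$ for every $J$ and every $v\in\Xs$ such that $v-u$ has compact support in $J\times\R$. No symmetry is required of $v$. Set
\[
\Ms(\lambda):=\{u\in\Xs:\ u\text{ is minimal, odd in }x,\text{ and }0\le u\le1\text{ for }x>0\}.
\]
For $V=V(y)\in\Xs$ we write $I_\lambda(V):=E_\lambda(V;(0,1))$, and $e(\lambda):=\inf I_\lambda$.

\subsection{Structural assumptions}
Of the material we ask only that
\begin{equation}\label{A1}
\begin{gathered}
\phi\text{ is continuous},\qquad \phi>0\text{ on }(0,\infty),\qquad 0<\sigma<\infty,\\
\phi\text{ is }C^2\text{ near }0,\qquad \phi(0)=\phi'(0)=0<\phi''(0).
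\end{gathered}
\end{equation}
The restriction on $\sigma$ excludes only cases in which there is nothing to decide. If $\sigma=\infty$ every jump has infinite energy, and if $\sigma=0$ then $\Phi\equiv0$. The constant governing fracture is
\begin{equation}\label{kappa}
\kappa:=\sup_{p\ge0}\big(\sigma p-\phi(p)\big)\in(0,\infty].
\end{equation}
For example, the power-law material $\phi=\sqrt{1+p^2}-1$ of \cite{Kn} is elliptic at all strains and has $\sigma=\kappa=1$. The perfectly plastic Hencky law also has $\kappa<\infty$. By contrast, $\phi=p-\log(1+p)$ has $\kappa=\infty$, and this persists if ellipticity is destroyed by altering $\phi$ on a compact range of strains.

For the force we assume that
\begin{equation}\label{A2}
f\text{ is smooth and odd},\quad f\text{ is strictly concave on }[0,1],\quad f(1)=0,\quad f\le0\text{ on }[1,\infty),
\end{equation}
the model case being $f(t)=t-t^3$. This differs from \cite{CWW2}, where the force increases with $u$ forever. Some such change is necessary: with their forces and $\sigma<\infty$, sliding the slab rigidly shows that the energy per unit length is unbounded below at large loads.

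Since $(tf-F)'=tf'$, the quotient $F(t)/t$ has a unique maximum point $t_*\in(0,1)$. It satisfies $F(t_*)=t_*f(t_*)$ and $f'(t_*)<0$. Put $r_*:=1/f(t_*)$. On the quadrant $X,Y>0$ define
\begin{equation}\label{profile}
s:=X+Y+\sqrt{2XY},\qquad
v_*:=\begin{cases}0&\text{if }s<r_*,\\ \text{the root }t\in[t_*,1)\text{ of }f(t)=1/s&\text{if }s\ge r_*.\end{cases}
\end{equation}
The level set $\{s=r\}$ is the quarter circle of radius $r$ tangent to both axes at its endpoints.

\subsection{Main results}
The first theorem produces the fronts and decides when they crack. Note that continuity on $\R^2$ includes the boundary condition.

\begin{theorem}[Fronts and crack nucleation]\label{thm1}
Assume \eqref{A1} and \eqref{A2}. There are $\lambda_0\in[0,\phi''(0)/f'(0)]$ and a family $u_\lambda\in\Ms(\lambda)$, $\lambda>\lambda_0$, with the following properties. Write $m_\lambda:=\|u_\lambda\|_{L^\infty}$.
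\begin{enumerate}[label=\rm(\alph*)]
\item \textup{(Monotone fronts)} $u_\lambda$ is even in $y$, nondecreasing in $x$, and nonincreasing in $|y|$ for $x>0$. As $x\to\pm\infty$ it tends to $\pm U_\lambda$, where $U_\lambda\not\equiv0$ minimizes $I_\lambda$.
\item \textup{(Uniqueness)} On $\{x>0\}$ the map $\lambda\mapsto u_\lambda$ is nondecreasing, and it is left continuous in $L^1_{\rm loc}$. For all but countably many $\lambda$ we have $\Ms(\lambda)=\{u_\lambda\}$.
\item \textup{(Crack criterion)} $u_\lambda$ is continuous on $\R^2$ if and only if
\begin{equation}\label{criterion}
\lambda F(m_\lambda)\le\kappa .
\end{equation}
If the inequality is strict, $u_\lambda$ is Lipschitz. If it fails, $u_\lambda$ jumps across both walls for all large $|x|$. Thus no front cracks when $\kappa=\infty$. When $\kappa<\infty$, the cracked fronts are those with $\lambda>\lambda_c$, where
\[
\kappa\le\lambda_cF(1)\le\kappa+\sigma/\ell .
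\]
\item \textup{(Interior crack)} If $\lambda F(1)>\kappa+\sigma/\ell$, then $u_\lambda$ jumps across the segment
\[
x=0,\qquad |y|<\ell-\frac{\sigma+\kappa\ell}{\lambda F(1)} .
\]
\end{enumerate}
\end{theorem}

The second theorem, which is the principal result, describes how the interior crack joins the cracks on the walls. We use the lower semicontinuous representative of $u_\lambda$ on $\{x>0\}$, and let $\Gamma_\lambda$ be the boundary of $\{x>0,\ u_\lambda>t_*/2\}$.

\begin{theorem}[Complete fracture and branching]\label{thm2}
Assume \eqref{A1}, \eqref{A2}, and $\kappa<\infty$. For each $\delta\in(0,t_*/2)$ there is a finite $\Lambda$ such that \textup{(a)} and \textup{(b)} hold for every $\lambda>\Lambda$.
\begin{enumerate}[label=\rm(\alph*)]
\item \textup{(Gap)} $|u_\lambda|\notin(\delta,t_*-\delta)$ almost everywhere.
\item \textup{(Separation)} $\Gamma_\lambda$ is a Lipschitz curve with $u_\lambda\ge t_*-\delta$ on one side and $u_\lambda\le\delta$ on the other. Outside an $O(1/\lambda)$ neighborhood of the points $(0,\pm\ell)$, it coincides with the boundary of the half-strip $(0,\infty)\times(-\ell,\ell)$.
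\item \textup{(Branching)} In the variables $X=\lambda x/\sigma$, $Y=\lambda(\ell-y)/\sigma$, we have $u_\lambda\to v_*$ in $L^1_{\rm loc}([0,\infty)^2)$ as $\lambda\to\infty$, and $\Gamma_\lambda$ converges to $\partial\{s>r_*\}$ locally in Hausdorff distance.
\end{enumerate}
\end{theorem}

The crack therefore contains $\Gamma_\lambda$ and its mirror image, as in Figure~\ref{fig}. It forks near each wall into two arcs of asymptotic radius $\sigma/(\lambda f(t_*))$, across which the opening tends to $t_*$. The slab is divided into two halves and two small fragments. The gap cannot be enlarged beyond $t_*$, because $v_*$ takes every value in $(t_*,1)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[gray!35] (-.6,1.3) arc (90:0:.6) arc (180:90:.6) -- cycle;
\fill[gray!35] (-.6,-1.3) arc (-90:0:.6) arc (180:270:.6) -- cycle;
\draw (-4,1.3)--(4,1.3) (-4,-1.3)--(4,-1.3);
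\draw[line width=1.6pt] (4,1.3)--(.6,1.3) arc (90:180:.6)--(0,-.7) arc (180:270:.6)--(4,-1.3);
\draw[line width=1.6pt] (-4,1.3)--(-.6,1.3) arc (90:0:.6)--(0,-.7) arc (0:-90:.6)--(-4,-1.3);
\node at (2.1,0) {$u_\lambda\ge t_*-\delta$};
\node at (-2.1,0) {$u_\lambda\le -t_*+\delta$};
\end{tikzpicture}
\caption{The crack (bold) at large load. In the shaded fragments $|u_\lambda|\le\delta$.}\label{fig}
\end{figure}

\begin{remark}
Take $\phi=\sqrt{1+p^2}-1$ and $f=t-t^3$. For $1<\lambda<4$ the front is Lipschitz, hence by elliptic regularity a smooth solution of \eqref{pde}. It first cracks beyond a load $\lambda_c\in[4,4+8/\pi]$. The arcs have asymptotic radius $3\sqrt{3/2}/\lambda$ and opening $\sqrt{2/3}$.
\end{remark}

\begin{remark}
The cracks are cohesive rather than traction free, and the model has no memory of earlier loads. Strains at which $\Phi<\phi$ represent fine phase mixtures. We do not exclude sudden changes of $u_\lambda$ at countably many loads, or a nonzero limit as $\lambda\searrow\lambda_0$. Nor do we claim that Figure~\ref{fig} shows the entire jump set.
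\end{remark}

Convergence to a discontinuous profile says nothing about continuity at finite $\lambda$, so the main difficulty is the gap in Theorem~\ref{thm2}(a). We work with the function $Q=P+\lambda F(u)$, where $P$ is the complementary energy density of a regularized material. Upper bounds for such functions are classical \cite{Sp,Mo,CGS}. We prove a \emph{lower} bound: in the transition layer, $Q/\lambda$ essentially lies above the concave envelope of $F$. This forces $P>\kappa$, which the true material cannot sustain at any finite strain.

Section~\ref{s:prelim} collects properties of the relaxed energy, and Section~\ref{s:reg} treats the regularized problem. Theorem~\ref{thm1} is proved in Section~\ref{s:nuc}. We identify the profile $v_*$ in Section~\ref{s:profile} and prove Theorem~\ref{thm2} in Section~\ref{s:fracture}.

\section{Preliminaries}\label{s:prelim}

Dividing $\phi$ and $\lambda$ by $\sigma$, we assume from now on that $\sigma=1$. Constants $c,C>0$ do not depend on $\lambda$ or on the regularization parameter $\eps$ introduced below.

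\subsection{The relaxed energy}
By \eqref{A1}, $\Phi$ is $1$-Lipschitz, $\Phi(p)/p\nearrow1$, and $\kappa=\sup(p-\Phi(p))$. Hence
\begin{equation}\label{TV}
|Dv|-\kappa\,dx\,dy\le\Phi(Dv)\le|Dv| .
\end{equation}
Moreover $\Phi=\phi$ near $0$. Indeed, $\phi$ is convex near $0$ and $\phi(p)\ge cp$ away from $0$, so its tangent lines at small $p$ lie below it everywhere.

We use two standard facts \cite{GS,AFP}. First, the mass that $\Phi(Dv)$ gives to an open set, and its integral against a nonnegative continuous function, are lower semicontinuous under $L^1_{\rm loc}$ convergence. Second, each $v\in\Xs$ is the $L^1_{\rm loc}$ limit of uniformly bounded smooth $v_j$, supported in $\Omega$, with $\Phi(Dv_j)\to\Phi(Dv)$ weakly as measures. (Compress $v$ slightly in $y$ and mollify. If $v$ is independent of $x$, so is $v_j$.) Applying the first fact to the maxima and minima of such approximations gives
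\begin{equation}\label{lattice}
\Phi(D(u\vee v))+\Phi(D(u\wedge v))\le\Phi(Du)+\Phi(Dv).
\end{equation}

Pasting $v$ into $u$ over $J$ shows that $u$ is minimal if and only if, for each $v\in\Xs$ and almost every choice of the endpoints of $J$,
\begin{equation}\label{paste}
E_\lambda(u;J)\le E_\lambda(v;J)+\sum_{x\in\partial J}\int|u-v|(x,y)\,dy .
\end{equation}
Consequently \emph{minimality is closed}: if $u_n$ is minimal at load $\lambda_n\to\lambda$, $|u_n|\le1$, and $u_n\to u\in\Xs$ almost everywhere, then $u$ is minimal at load $\lambda$. Taking $J$ long in \eqref{paste} also shows that a minimal function of $y$ alone minimizes $I_\lambda$.

\subsection{Dependence on the load}
The function $e$ is concave, $e\le0$, and $e(0)=0$. So $e(\lambda)<0$ for all $\lambda>\lambda_0:=\inf\{\lambda>0:e(\lambda)<0\}$. Testing with small multiples of $\cos y$, and with the indicator function of $(-\ell,\ell)$, gives
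\begin{equation}\label{ebound}
\lambda_0\le\phi''(0)/f'(0),\qquad -e(\lambda)\ge2\ell\lambda F(1)-2 .
\end{equation}
Let $\Ms'(\lambda)$ be the set of minimizers of $I_\lambda$ with values in $[0,1]$.

\begin{lemma}[Ordering]\label{l:order}
If $\lambda<\mu$, $u\in\Ms(\lambda)$, and $v\in\Ms(\mu)$, then $u\le v$ for $x>0$. The sets $\Ms'$ are ordered in the same way. For all but countably many $\lambda$, each of $\Ms(\lambda)$ and $\Ms'(\lambda)$ has at most one element.
\end{lemma}

\begin{proof}
On $J=(-X,X)$, the energy of an odd function $w$ is twice that of $w\mathbf 1_{x>0}$. Use \eqref{paste} to compare $u$ and $v$ with the odd functions that equal $u\wedge v$ and $u\vee v$, respectively, for $x>0$. Adding the two inequalities and using \eqref{lattice}, we get for almost every $X$
\[
(\mu-\lambda)\int_0^X\!\!\int\big(F(u)-F(v)\big)_+\,dy\,dx\le2\int(u-v)_+(X,y)\,dy .
\]
The right side is bounded, so $\int(F(u)-F(v))_+(X,y)\,dy\to0$ along a sequence of admissible $X\to\infty$. As $F$ is strictly increasing on $[0,1]$, the right side tends to zero along this sequence. Hence $u\le v$. For $\Ms'$ the argument is the same, without boundary terms.

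If $u\ne v$ both lie in $\Ms(\lambda)$, the integrals of $e^{-x}(u\wedge v)$ and $e^{-x}(u\vee v)$ over $\{x>0\}$ bound a nonempty open interval. By the ordering, the intervals belonging to different loads are disjoint, so there are only countably many. The same reasoning applies to $\Ms'$.
\end{proof}

We call $\lambda>\lambda_0$ \emph{generic} if it lies outside this countable set.

\section{The regularized problem}\label{s:reg}

Throughout this section $\lambda>\lambda_0$ is fixed, and $\eps>0$ is small depending on $\lambda$.

\subsection{Construction}
Let $\varrho_\eps$ be a nonnegative even mollifier supported in $(-\eps,\eps)$, and put
\[
\Phi_\eps(p):=(\varrho_\eps*\Phi)(p)-(\varrho_\eps*\Phi)(0)+\tfrac\eps2p^2,\qquad
\tau:=\Phi_\eps',\qquad P(p):=p\tau(p)-\Phi_\eps(p).
\]
Then $\tau'$ is bounded, $\tau'\ge\eps$, and $P'=p\tau'$. Since $\Phi$ is $1$-Lipschitz and uniformly convex near $0$, there is $p_0\in(0,\frac12]$, independent of $\eps$, such that for $p\ge0$
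\begin{gather}
|\Phi_\eps-\Phi-\tfrac\eps2p^2|\le\eps,\qquad c\min(p,1)\le\tau\le1+\eps p,\qquad \tau'\ge c\ \text{ on }[0,p_0],\label{tau}\\
\tfrac\eps2p^2\le P(p)\le\kappa+\eps+\tfrac\eps2p^2 .\label{Pbound}
\end{gather}
Furthermore, for each $B<\kappa$ there is $p_B<\infty$ such that, for all small $\eps$,
\begin{equation}\label{Pcoercive}
P(p)\le B\quad\Longrightarrow\quad p\le p_B .
\end{equation}
To see this, choose $r>0$ with $r-\Phi(r)>B$, and then $p_B$ with $r\Phi(p_B)/p_B-\Phi(r)>B$. By convexity, $P(p_B)\ge r\tau(p_B)-\Phi_\eps(r)\ge r\Phi_\eps(p_B)/p_B-\Phi_\eps(r)$, which exceeds $B$ for small $\eps$.

Set $R:=\eps^{-1/3}$. We minimize $\int\big(\Phi_\eps(|\nabla u|)-\lambda F(u)\big)$ over $H^1_0$ of the rectangle $(0,2R)\times(-\ell,\ell)$. Replacing $u$ by $|u|\wedge1$ does not raise the energy. Neither does Steiner symmetrization, which does not increase the integral of a convex increasing function of $|\nabla u|$ \cite{CF}. So there is a minimizer $u=u^\eps$ with $0\le u\le1$ that is symmetric and nonincreasing about both $x=R$ and $y=0$. Testing with $V_0(y)\min(1,x,2R-x)$, where $V_0\in C_c^\infty(-\ell,\ell)$, shows that
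\begin{equation}\label{avg}
\limsup_{\eps\to0}\frac1{2R}\int_0^{2R}\!\!\int_{-\ell}^\ell\big(\Phi_\eps(|\nabla u|)-\lambda F(u)\big)\,dy\,dx\le e(\lambda)<0 .
\end{equation}
In particular $u\not\equiv0$. Extend $u$ by odd reflections to a doubly periodic function, and write
\[
p:=|\nabla u|,\qquad z:=\tau(p)\frac{\nabla u}p,\qquad L:=\Phi_\eps(p)-\lambda F(u),\qquad Q:=P(p)+\lambda F(u).
\]
Then $u$ is a bounded weak solution of the uniformly elliptic equation
\begin{equation}\label{reg}
\nabla\cdot z+\lambda f(u)=0\quad\text{in }\R^2,
\end{equation}
and is therefore smooth. The strong maximum principle for the differentiated equation gives $u_x>0$ in $(-R,R)\times(-\ell,\ell)$ and $u_y<0$ in $(0,2R)\times(0,2\ell)$. We set
\[
S:=(0,R)\times(0,\ell),\qquad V:=u(R,\cdot\,),\qquad m:=V(0)=\max u .
\]
By monotonicity, on any rectangle in $S$ with sides $h_1,h_2$ parallel to the axes,
\begin{equation}\label{L1}
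\iint p\le h_1+h_2 .
\end{equation}

\subsection{An identity along level curves}
Where $p>0$, let $n:=\nabla u/p$ and $T:=n^\perp$, and let $k:=-\nabla\cdot n$ be the curvature of the level curves. Put $\mathcal D:=p^{-1}\partial_n$, so that $\mathcal Du=1$. The next lemma is a form of the planar $P$-function identities in \cite{Sp}. It applies at minima as well as at maxima.

\begin{lemma}[Extrema of $Q$]\label{l:Q}
We have $\mathcal DQ=\tau k$. If $g\in C^2$ and $Q-\lambda g(u)$ has a local minimum at a point where $p>0$, then at that point
\begin{equation}\label{touch}
g''(u)\le\frac{\lambda}{p\tau(p)}\,g'(u)\big(2g'(u)-f(u)\big).
\end{equation}
At a local maximum the inequality is reversed.
\end{lemma}

\begin{proof}
Equation \eqref{reg} reads $\partial_n\tau-\tau k+\lambda f=0$, and $\mathcal DP=\partial_n\tau$. Hence $\mathcal DQ=\tau k$ and $\mathcal D\tau=(\mathcal DQ-\lambda f)/p$. Write $n=(\cos\vartheta,\sin\vartheta)$ locally. Then $k=-\partial_T\vartheta$, and $\operatorname{curl}(pn)=0$ gives $\mathcal D\vartheta=-\partial_T(p^{-1})$. It follows that $[\mathcal D,\partial_T]=(k/p)\partial_T$, and so $\mathcal Dk=\partial_T^2(p^{-1})+k^2/p$. Therefore
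\[
\mathcal D^2Q=\tau\,\partial_T^2(p^{-1})+\frac{\mathcal DQ\,(2\mathcal DQ-\lambda f)}{p\tau}.
\]
At a local minimum of $Q-\lambda g(u)$ we have $\mathcal DQ=\lambda g'$ and $\mathcal D^2Q\ge\lambda g''$. Also $p$ has a local minimum along the level curve, so $\partial_T^2(p^{-1})\le0$. This gives \eqref{touch}. At a maximum both inequalities reverse.
\end{proof}

A first consequence is the bound of \cite{Mo,CGS}.

\begin{lemma}[Gradient bound]\label{l:modica}
We have $Q\le\lambda F(m)$. In particular,
\begin{equation}\label{Plin}
\eps p^2\le2\lambda F(1),\qquad P(p)\le\kappa+\eps+C\sqrt{\eps\lambda}\,p .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\max Q=\lambda F(m)+2\gamma$ with $\gamma>0$. Fix $a>\lambda\max_{[-1,1]}|f|/\gamma$, and let $g(t)=-\theta e^{-at}$ with $\theta>0$ small. At a maximum point of the periodic function $Q-\lambda g(u)$ we have $p\tau\ge P\ge\gamma$. Dividing the reverse of \eqref{touch} by $g'>0$ gives $-a\ge-\lambda|f(u)|/\gamma$, a contradiction. Now \eqref{Plin} follows from \eqref{Pbound}.
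\end{proof}

Thus $p=O(\eps^{-1/2})$ for fixed $\lambda$. We will use repeatedly that $\Phi_\eps$ is $2$-Lipschitz on $[0,1/\eps]$.

\subsection{Conserved quantities}
Translation invariance gives the two identities
\begin{equation}\label{noether}
\partial_xL=\nabla\cdot(u_xz),\qquad\partial_yL=\nabla\cdot(u_yz).
\end{equation}
By the first, $\Hs:=\int_{-\ell}^\ell(L-u_xz_1)\,dy$ is independent of $x$. This is the conserved quantity used in \cite{CWW2}.

\begin{lemma}[Integral bounds]\label{l:cons}
We have $\Hs=\int_{-\ell}^\ell\big(\Phi_\eps(|V'|)-\lambda F(V)\big)dy$, and $\Hs\to e(\lambda)$ as $\eps\to0$. Moreover, for $0\le X\le R$ and $0\le Y\le\ell$,
\begin{gather}
\int_{-\ell}^\ell Q(X,y)\,dy\ge-\Hs,\label{cons1}\\
\int_0^XQ(x,Y)\,dx\ge\lambda\int_0^XF(u(x,0))\,dx-2,\label{cons2}\\
\lambda\int_0^1\big(F(1)-F(u(x,0))\big)\,dx\le C .\label{cons3}
\end{gather}
\end{lemma}

\begin{proof}
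The formula for $\Hs$ is its value at $x=R$, and it gives $\Hs\ge e(\lambda)-\pi\eps$ by \eqref{tau}. Since $u_xz_1\ge0$, averaging in $x$ and using \eqref{avg} gives $\limsup\Hs\le e(\lambda)$. Inequality \eqref{cons1} holds because $u_xz_1-L\le Q$.

Next let $B(y):=\int_0^X(L-u_yz_2)\,dx$. By \eqref{noether}, $B'(y)=(u_yz_1)(X,y)\le0$ on $(0,\ell)$. Hence
\[
-\int_0^XQ(x,Y)\,dx\le B(Y)\le B(0)=\int_0^X\big(\Phi_\eps(u_x)-\lambda F(u)\big)(x,0)\,dx ,
\]
and \eqref{cons2} follows from $\Phi_\eps(u_x)\le2u_x$.

Finally, let $w:=\min(1,\lambda\operatorname{dist}(\,\cdot\,,\R^2\setminus G))$, where $G:=(0,1)\times(-\ell,\ell)$. Comparing the minimizer $u$ with $u\vee w$ gives
\[
\lambda\int_G\big(F(1)-F(u)\big)\le\big(\Phi_\eps(\lambda)+\lambda F(1)\big)\,|\{0<w<1\}|\le C .
\]
This implies \eqref{cons3}, since $u(x,y)\le u(x,0)$ in $G$.
\end{proof}

To handle competitors that are not odd, we adapt the calibration of monotone solutions in \cite{AAC}.

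\begin{lemma}[Near minimality]\label{l:near}
Fix $X>0$, and let $\mathcal E(v):=\int_G\big(\Phi_\eps(|\nabla v|)-\lambda F(v)\big)$ with $G:=(-X,X)\times(-\ell,\ell)$. If $v$ is Lipschitz and $v=u$ on $\partial G$, then
\[
\mathcal E(u)\le\mathcal E(v)+4X\big(\Hs-e(\lambda)+\pi\eps\big).
\]
\end{lemma}

\begin{proof}
We have $\mathcal E(v\wedge V)+\mathcal E(v\vee V)=\mathcal E(v)+2X\Hs$, while $\mathcal E(v\vee V)\ge2X(e(\lambda)-\pi\eps)$ by Fubini's theorem. The same applies to truncation from below by $-V$. So it suffices to prove $\mathcal E(u)\le\mathcal E(v)$ when $|v|\le V$. Replacing $v$ by $(1-\theta)v+\theta u$ and letting $\theta\to0$, we may assume $|v|<V$ for $|y|<\ell$.

Then $v(x,y)=u(\xi(x,y),y)$ for a locally Lipschitz $\xi$ with values in $(-R,R)$. Let a superscript $\xi$ denote evaluation at $(\xi,y)$, and put
\[
Z(x,y):=\int_x^{\xi(x,y)}(u_xz)(r,y)\,dr .
\]
From \eqref{noether} and then convexity,
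\[
L+\nabla\cdot Z=L^\xi+z^\xi\cdot\big(\nabla v-(\nabla u)^\xi\big)\le\Phi_\eps(|\nabla v|)-\lambda F(v).
\]
Since $|Z|\le|v-u|\max|z|$, the field $Z$ tends to zero uniformly at $\partial G$. Integrating finishes the proof.
\end{proof}

\section{Existence and crack nucleation}\label{s:nuc}

\begin{proposition}[Existence]\label{p:exist}
There is a family $u_\lambda\in\Ms(\lambda)$, $\lambda>\lambda_0$, satisfying Theorem~\textup{\ref{thm1}(a)} and \textup{(b)}. For generic $\lambda$, $u^\eps\mathbf 1_\Omega\to u_\lambda$ almost everywhere along a sequence $\eps\to0$.
\end{proposition}

\begin{proof}
By \eqref{L1}, a sequence $u^\eps\mathbf 1_\Omega$ converges almost everywhere to some $u\in\Xs$ with the same symmetry and monotonicity. We claim that $u$ is minimal. Suppose $v-u$ has compact support in $J\times\R$, where we may take $J=(-X,X)$. Choose a cutoff $\chi\in C_c^\infty(J)$, $0\le\chi\le1$, with $\chi(x)=1$ near this support. Let $v_j$ be the smooth approximations of $v$ from Section~\ref{s:prelim}, and put $w:=\chi v_j+(1-\chi)u^\eps$. For small $\eps$,
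\[
\Phi_\eps(|\nabla w|)\le\chi\Phi_\eps(|\nabla v_j|)+(1-\chi)\Phi_\eps(|\nabla u^\eps|)+2|\chi'||v_j-u^\eps| .
\]
Lemmas~\ref{l:cons} and \ref{l:near} then give
\[
\int_G\big(\chi\Phi_\eps(|\nabla u^\eps|)-\lambda F(u^\eps)\big)\le\int_G\big(\chi\Phi_\eps(|\nabla v_j|)-\lambda F(w)+2|\chi'||v_j-u^\eps|\big)+o(1).
\]
Let $\eps\to0$ and then $j\to\infty$. Since $v=u$ near the set where $\chi\neq1$, we obtain $E_\lambda(u;J)\le E_\lambda(v;J)$.

For generic $\lambda$, let $u_\lambda$ be this limit, which is the only element of $\Ms(\lambda)$. For other $\lambda>\lambda_0$, let $u_\lambda$ be the limit of $u_\mu$ as $\mu\nearrow\lambda$ through generic loads. Lemma~\ref{l:order} and the closedness of minimality give $u_\lambda\in\Ms(\lambda)$ and part (b). Finally, $U_\lambda:=\lim_{j\to\infty}u_\lambda(\,\cdot+j,\cdot\,)$ is minimal and independent of $x$. It therefore minimizes $I_\lambda$, and it is nonzero because $e(\lambda)<0$.
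\end{proof}

From now on, limits $\eps\to0$ are taken along this sequence.

\begin{lemma}[Lipschitz bound]\label{l:lip}
Suppose that $0\le t<m_\lambda$ and $\lambda(F(m_\lambda)-F(t))<B<\kappa$. Then $\operatorname{sgn}(u_\lambda)(|u_\lambda|-t)_+$ is $p_B$-Lipschitz on $\R^2$.
\end{lemma}

\begin{proof}
First let $\lambda$ be generic, and pass to a subsequence along which $m\to\bar m$. Clearly $\bar m\ge m_\lambda$. By Lemma~\ref{l:cons}, the functions $V$ form a minimizing sequence for $I_\lambda$. Since $\Ms'(\lambda)=\{U_\lambda\}$, they converge to $U_\lambda$ in $L^1$. Choose $t'\in(0,\bar m)$ with $\lambda(F(\bar m)-F(t'))<\kappa$. By Lemma~\ref{l:modica} and \eqref{Pcoercive}, the functions $(V-t')_+$ are uniformly Lipschitz. Hence $\bar m=\|U_\lambda\|_{L^\infty}=m_\lambda$.

For small $\eps$, Lemma~\ref{l:modica} now gives $P\le B$, and so $p\le p_B$, on $\{|u^\eps|>t\}$. This proves the claim for generic $\lambda$. For other $\lambda$, apply it with the same $t$ and $B$ at generic $\mu\nearrow\lambda$.
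\end{proof}

\begin{lemma}[Crack opening]\label{l:open}
Let $\kappa<\infty$. For all $\lambda>\lambda_0$,
\begin{equation}\label{open1}
\int_0^\ell\big(F(1)-F(u_\lambda(0+,y))\big)\,dy\le\frac{1+\kappa\ell}\lambda,\qquad
\int_0^1\big(F(1)-F(u_\lambda(x,\ell-))\big)\,dx\le\frac C\lambda .
\end{equation}
For generic $\lambda$ and all $X>0$,
\begin{equation}\label{open2}
\lambda\int_0^X\big(F(u_\lambda(x,0+))-F(u_\lambda(x,\ell-))\big)\,dx\le2+\kappa X .
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda$ be generic and $0<h\le1$. Average \eqref{cons1} over $X\in(0,h)$, and \eqref{cons2} over $Y\in(\ell-h,\ell)$. Using monotonicity, \eqref{L1}, and \eqref{Plin}, we find
\begin{gather}
\lambda\int_{-\ell}^\ell F(u^\eps(h,y))\,dy\ge-\Hs-2\ell(\kappa+\eps)-C\frac{\sqrt{\eps\lambda}}h,\notag\\
\lambda\int_0^X\big(F(u^\eps(x,0))-F(u^\eps(x,\ell-h))\big)\,dx\le2+(\kappa+\eps)X+C(X+1)\frac{\sqrt{\eps\lambda}}h .\label{wall}
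\end{gather}
Let $\eps\to0$ for almost every $h$, and then let $h\to0$. With \eqref{ebound}, the first line gives the first bound in \eqref{open1}. The second line gives \eqref{open2}, because $u^\eps(x,0)\ge u^\eps(x,h)$. Together with \eqref{cons3} it also gives the second bound in \eqref{open1}. Finally, \eqref{open1} extends to all $\lambda$ by monotonicity in the load.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Parts (a) and (b) are in Proposition~\ref{p:exist}. If $\lambda F(m_\lambda)<\kappa$, Lemma~\ref{l:lip} with $t=0$ shows that $u_\lambda$ is Lipschitz. If equality holds, the lemma applies for each small $t>0$. Then $u_\lambda$ is a uniform limit of Lipschitz functions, and so is continuous.

The function $\lambda\mapsto\lambda F(m_\lambda)$, extended by zero to $\lambda\le\lambda_0$, is nondecreasing and left continuous. Suppose it exceeds $\kappa$ at $\lambda$. Then it does so at some generic $\mu\le\lambda$. Since $u_\mu(x,0+)\nearrow m_\mu$ as $x\to\infty$, dividing \eqref{open2} by $X\to\infty$ shows that $u_\lambda(x,\ell-)\ge u_\mu(x,\ell-)>0$ for large $x$. This proves the criterion \eqref{criterion}. The bounds on $\lambda_c$ follow from \eqref{ebound}, which gives
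\[
\lambda F(1)\ge\lambda F(m_\lambda)\ge-\frac{e(\lambda)}{2\ell}\ge\lambda F(1)-\frac1\ell .
\]
For (d), suppose $u_\lambda(0+,y)=0$ for some $y\in[0,\ell)$. Then the same holds on $(y,\ell)$, and \eqref{open1} gives $(\ell-y)\lambda F(1)\le1+\kappa\ell$.
\end{proof}

\section{The profile near the walls}\label{s:profile}

For the rest of the paper, $\kappa<\infty$. Define
\[
v_\lambda(X,Y):=u_\lambda(X/\lambda,\ \ell-Y/\lambda)\qquad\text{for }X>0,\ 0<Y<\lambda\ell,
\]
and extend $v_\lambda$ and $v_*$ by zero where $X<0$ or $Y<0$. Both functions are nondecreasing in each variable. By \eqref{open1} and monotonicity, there is a constant $\rho_0$ such that for large $\lambda$
\begin{equation}\label{outside}
v_\lambda(X,Y)>t_*\qquad\text{if }X,Y>0\text{ and }\max(X,Y)>\rho_0 .
\end{equation}
The rounding of corners by circular arcs is familiar from convex total variation problems \cite{ACC}. Our problem is not convex and its domain is unbounded, but the same arcs calibrate it.

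\begin{proposition}[Limiting profile]\label{p:profile}
As $\lambda\to\infty$, $v_\lambda\to v_*$ in $L^1_{\rm loc}$.
\end{proposition}

\begin{proof}
By monotonicity, every sequence $\lambda\to\infty$ has a subsequence along which $v_\lambda\to v$ almost everywhere. We must show that $v=v_*$. Let $G_\rho:=[0,\rho)^2$, and let $\Sigma_\rho$ be the union of its top and right sides. Compare $u_\lambda$ with the odd function obtained by replacing $v_\lambda$ with $v_*$ in $G_\rho$. By \eqref{TV}, for almost every $\rho<\lambda\ell$,
\begin{equation}\label{blow}
|Dv_\lambda|(G_\rho)-\int_{G_\rho}F(v_\lambda)\le|Dv_*|(G_\rho)-\int_{G_\rho}F(v_*)+\int_{\Sigma_\rho}|v_\lambda-v_*|+\frac{\kappa\rho^2}\lambda .
\end{equation}

From $(s-X)^2+(s-Y)^2=s^2$ we see that
\[
\nu:=\frac{\nabla s}{|\nabla s|}=\Big(1-\frac Xs,\ 1-\frac Ys\Big).
\]
As $s$ is homogeneous of degree one, $\nabla\cdot\nu=-1/s$. On the axes, $\nu$ is the inward normal of the quadrant. The Gauss--Green formula therefore gives
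\[
|Dv_\lambda|(G_\rho)\ge\int_{G_\rho}\nu\cdot Dv_\lambda=\int_{G_\rho}\frac{v_\lambda}s+\int_{\Sigma_\rho}v_\lambda\,\nu\cdot n_{\rm out}.
\]
For $v_*$ the same holds with equality, since $v_*$ is a nondecreasing function of $s$. Insert both relations in \eqref{blow} and let $\lambda\to\infty$. For almost every $\rho$,
\[
\Theta(\rho):=\int_{G_\rho}\Delta\le2\int_{\Sigma_\rho}|v-v_*|,\qquad\text{where}\quad\Delta:=\Big(F(v_*)-\frac{v_*}s\Big)-\Big(F(v)-\frac vs\Big).
\]

For $s\ne r_*$, the number $v_*$ is the unique maximizer of $F(t)-t/s$ on $[0,1]$. Hence $\Delta\ge0$, with equality only where $v=v_*$. For $1/s$ in the compact interval $[0,1/(2r_*)]$, the maximizer is a critical point at which $F''\le f'(t_*)<0$. Thus $\Delta\ge c(v-v_*)^2$ where $s\ge2r_*$. Since $s\ge\rho$ on $\Sigma_\rho$, the Cauchy--Schwarz inequality gives
\[
\Theta(\rho)^2\le C\rho\,\Theta'(\rho)\qquad\text{for almost every }\rho\ge2r_* .
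\]
If $\Theta(\rho_1)>0$ for some $\rho_1\ge2r_*$, then $1/\Theta(\rho_1)\ge\int_{\rho_1}^\infty d\rho/(C\rho)=\infty$, which is absurd. So $\Theta\equiv0$ and $v=v_*$.
\end{proof}

\section{Complete fracture}\label{s:fracture}

Fix $\delta\in(0,t_*/2)$. The function $f(t_*)t-F(t)$ is positive on $(0,t_*)$ and vanishes at the endpoints. Let $\gamma>0$ be its minimum on $[\delta,t_*-\delta]$, and choose $\eta\in(0,\delta/3)$ so that
\begin{equation}\label{eta}
f(t_*)t-F(t)\le\gamma/2\qquad\text{on }[0,3\eta]\cup[t_*-3\eta,t_*].
\end{equation}
Constants may now depend on $\delta$. We introduce a further parameter $M\ge1$, on which they do not depend, and set $N:=M\lambda$. The parameters are chosen in this order: $M$ is large, then $\lambda$ is large and generic, and then $\eps$ is small. In particular we may assume $\tau(N)\le2$ and $P(N)\le\kappa+1$.

We return to the smooth solution $u=u^\eps$. On $\overline S$, put
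\[
d:=(1,-1),\qquad q:=\partial_du=|u_x|+|u_y|,\qquad\Ar:=\big|S\cap\{\eta\le u\le t_*-\eta\}\big| .
\]
Then $p\le q\le\sqrt2\,p$, and $q>0$ where $0<u<m$. Differentiating \eqref{reg} gives
\begin{equation}\label{lin}
\nabla\cdot(A\nabla q)+\lambda f'(u)q=0,\qquad A:=\tau'(p)\,n\otimes n+\frac{\tau(p)}p\,T\otimes T .
\end{equation}

\subsection{The transition layer}

\begin{lemma}[Ends and area of the layer]\label{l:layer}
We have $m>t_*$, and $q>N$ at all points of the sides $\{y=0\}$ and $\{x=R\}$ of $S$ where $u\le t_*$. Moreover,
\begin{equation}\label{area}
\lim_{\lambda\to\infty}\ \limsup_{\eps\to0}\ \lambda^2\Ar=0 .
\end{equation}
\end{lemma}

\begin{proof}
On the sides $\{x=0\}$ and $\{y=\ell\}$ we have $u=0$ and $Q=P$. By monotonicity, $P$ is largest on them at $(0,0)$ and $(R,\ell)$, respectively. So \eqref{ebound} and Lemma~\ref{l:cons} give $Q\ge\lambda F(1)-C$ at these two points. The sides $\{y=0\}$ and $\{x=R\}$ are gradient lines issuing from them. Along these lines $u$ is maximal in the transverse direction, so $\mathcal DQ=\tau k\ge0$. Where $u\le t_*$ on them we therefore have
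\[
P\ge\lambda\big(F(1)-F(t_*)\big)-C\ge\kappa+2 .
\]
By \eqref{Pbound}, $q\ge p\ge\eps^{-1/2}>N$ there.

Next take $X=1$ and $h=\sqrt{\eps\lambda}$ in \eqref{wall}. With \eqref{cons3} and monotonicity, this gives $F(1)-F(u(1,\ell-h))\le C/\lambda$. Hence $m\ge u(1,\ell-h)>t_*$, and the region $x\ge1$ contributes at most $Rh=\eps^{1/6}\sqrt\lambda$ to $\Ar$. In the region $x<1$ we use almost everywhere convergence and \eqref{outside}, and obtain
\[
\limsup_{\eps\to0}\lambda^2\Ar\le\big|(0,\rho_0)^2\cap\{\eta\le v_\lambda\le t_*-\eta\}\big| .
\]
This tends to zero by Proposition~\ref{p:profile}, since $v_*$ takes no values in $(0,t_*)$.
\end{proof}

To use \eqref{touch} we need the strain to be large along \emph{entire} level curves. We measure its failure to be large by the truncated inverse strain
\[
w:=\psi(q),\qquad\psi(q):=\Big(\frac1q-\frac1N\Big)_+,\qquad\bar w(t):=\max_{\overline S\cap\{u=t\}}w .
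\]
The following estimate controls tangential derivatives through the linearized equation, in the spirit of \cite{SZ}. Its proof requires no upper bound on $\tau'$.

\begin{lemma}[Inverse strain]\label{l:w}
$\displaystyle\int_{2\eta}^{t_*-2\eta}\bar w(t)\,dt\le C\sqrt M\,\lambda\Ar$.
\end{lemma}

\begin{proof}
Choose $\zeta\in C_c^\infty(\eta,t_*-\eta)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[2\eta,t_*-2\eta]$, and put $\chi:=\zeta^2$. By Lemma~\ref{l:layer}, the Lipschitz function $\chi(u)w$ vanishes on $\partial S$. Testing \eqref{lin} with it gives
\begin{equation}\label{test}
\int_S\chi(u)|\psi'(q)|\,A\nabla q\cdot\nabla q=-\lambda\int_S\chi(u)f'(u)\,qw+\int_S\chi'(u)\,w\,A\nabla q\cdot\nabla u .
\end{equation}
Since $q\ge p$, the left side is at least
\[
\mathcal J:=\int_S\zeta(u)^2\,\tau p\,(\partial_Tw)^2 .
\]
The first term on the right is at most $C\lambda\Ar$, because $0\le qw\le1$.

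For the last term, write $q=\beta p$ with $\beta:=d\cdot n\in[1,\sqrt2]$, and note that $|d\cdot T|\le1$. From $\partial_d\nabla u=\nabla q$ we get
\[
\partial_dp=\partial_nq,\qquad\partial_d\beta=(d\cdot T)\frac{\partial_Tq}p .
\]
Define the $C^1$ function
\[
K(p,\beta):=-\int_p^\infty\psi(\beta r)P'(r)\,dr .
\]
It vanishes when $q\ge N$, and it satisfies
\[
K_p=wp\tau',\qquad K_\beta=\beta^{-2}\big(\tau(N/\beta)-\tau(p)\big)_+,\qquad q|K|\le qwP(N)\le\kappa+1 .
\]
Consequently
\[
w\,A\nabla q\cdot\nabla u=wp\tau'\,\partial_dp=\partial_d\big[K(p,\beta)\big]-K_\beta\,\partial_d\beta .
\]
As $\chi'(u)K=0$ on $\partial S$, the first of these terms contributes $-\int_S\chi''(u)qK\le C\Ar$ to \eqref{test}. For the second, we have $|\partial_Tq|=\beta^2p^2|\partial_Tw|$ on $\{q<N\}$, and so
\[
|K_\beta\,\partial_d\beta|\le\big(\tau(N)-\tau(p)\big)_+\,p\,|\partial_Tw| .
\]
By Young's inequality, its contribution is at most
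\[
\frac12\mathcal J+2\int_S\zeta'(u)^2\big(\tau(N)-\tau(p)\big)_+^2\,\frac p{\tau(p)} .
\]
The last integrand is bounded by $C$. This follows from $\tau\ge c\min(p,1)$, $\tau(N)\le2$, and
\[
p\big(\tau(N)-\tau(p)\big)\le\int_p^Nr\tau'(r)\,dr\le\kappa+1\qquad\text{for }p\le N .
\]
Altogether, $\mathcal J\le C\lambda\Ar$.

For $0<t<t_*$, the set $\overline S\cap\{u=t\}$ is a smooth arc joining $\{y=0\}$ to $\{x=R\}$, and $w$ vanishes at its ends. Hence $\bar w(t)\le\int_{S\cap\{u=t\}}|\partial_Tw|$. Since $p/\tau\le CN$ on $\{q<N\}$, the coarea formula and the Cauchy--Schwarz inequality yield
\[
\int_{2\eta}^{t_*-2\eta}\bar w\,dt\le\int_S\zeta(u)\,p\,|\partial_Tw|\le\mathcal J^{1/2}(CN\Ar)^{1/2}\le C\sqrt M\,\lambda\Ar .\qedhere
\]
\end{proof}

By Lemma~\ref{l:w} and \eqref{area}, there are levels $t_-\in(2\eta,3\eta)$ and $t_+\in(t_*-3\eta,t_*-2\eta)$ with $\bar w(t_\pm)\le1$. Thus $q\ge\frac12\ge p_0$ on these two level curves. For $t\in[t_-,t_+]$ define
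\[
\omega(t):=\max_{\overline S\cap\{u=t\}}\frac\lambda{p\tau(p)} .
\]
This function is positive and continuous, since $u$ has no critical points on these levels.

\begin{lemma}[Smallness of $\omega$]\label{l:omega}
$\displaystyle\int_{t_-}^{t_+}\omega\,dt\le\frac CM+C\sqrt M\,\lambda^2\Ar$.
\end{lemma}

\begin{proof}
We first show, by De Giorgi's iteration, that $q\ge p_0/2$ in $G:=S\cap\{t_-<u<t_+\}$. For $0<\alpha\le p_0$ let $Z(\alpha):=|G\cap\{q<\alpha\}|$. The function $(\alpha-q)_+$ vanishes on $\partial G$. Where it is positive we have $p\le p_0$, so $A\ge c$ by \eqref{tau}. Testing \eqref{lin} with it gives
\[
\int_G|\nabla(\alpha-q)_+|^2\le C\lambda Z(\alpha).
\]
For $\alpha'<\alpha$, the embedding $W^{1,1}(\R^2)\subset L^2(\R^2)$ then yields
\[
(\alpha-\alpha')^2Z(\alpha')\le C\Big(\int_G|\nabla(\alpha-q)_+|\Big)^2\le C\lambda Z(\alpha)^2 .
\]
So the numbers $Z_j:=\lambda Z\big(\frac{p_0}2(1+2^{-j})\big)$ satisfy $Z_{j+1}\le C4^jZ_j^2$. Since $Z_0\le\lambda\Ar$ is small by \eqref{area}, $Z_j\to0$, and the claim follows.

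Thus $\tau(p)\ge c$ on $\overline G$, and hence $\omega(t)\le C\lambda(1/N+\bar w(t))$. Now apply Lemma~\ref{l:w}.
\end{proof}

\subsection{A lower bound for the complementary energy}

\begin{proposition}[Excess complementary energy]\label{p:lower}
For all large generic $\lambda$ and all small $\eps$, we have $P\ge\lambda\gamma/4$ on $S\cap\{\delta\le u\le t_*-\delta\}$.
\end{proposition}

\begin{proof}
Fix a constant $C_1$ with $C_1>|a(2a-f(t))|$ whenever $|a|\le f(t_*)+1$ and $0\le t\le1$. Let $g_0\in C^2([t_-,t_+])$ solve
\[
g_0''=C_1\omega,\qquad g_0(t_\pm)=0 .
\]
Then $|g_0|$ and $|g_0'|$ are at most $C_1\int\omega$. By Lemma~\ref{l:omega} and \eqref{area}, we can choose $M$, then $\lambda$, and then $\eps$, so that this is less than $\min(1,\gamma/4)$. Put
\[
g(t):=f(t_*)t-\gamma/2+g_0(t).
\]

Consider $Q-\lambda g(u)$ on the compact subset $\{t_-\le u\le t_+\}$ of the open rectangle $(0,2R)\times(-\ell,\ell)$. By symmetry, $\lambda/(p\tau)\le\omega(u)$ on all of this set. At a local minimum with $t_-<u<t_+$, Lemma~\ref{l:Q} would give
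\[
C_1\omega(u)=g''(u)\le\omega(u)\,\big|g'(u)\big(2g'(u)-f(u)\big)\big|<C_1\omega(u),
\]
which is impossible. So the minimum is attained where $u=t_\pm$. There $g(u)\le F(u)$ by \eqref{eta}, and hence $Q-\lambda g(u)\ge P\ge0$. We conclude that $Q\ge\lambda g(u)$ throughout. Where $\delta\le u\le t_*-\delta$, this gives
\[
P\ge\lambda\big(g(u)-F(u)\big)\ge\lambda\big(\gamma-\tfrac\gamma2-\tfrac\gamma4\big).\qedhere
\]
\end{proof}

\subsection{Proof of the fracture theorem}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\lambda$ be generic and so large that Proposition~\ref{p:lower} applies and $\lambda\gamma/4\ge\kappa+2$. By \eqref{Pbound}, $p\ge\eps^{-1/2}$ on $S\cap\{\delta\le u^\eps\le t_*-\delta\}$. For each fixed $X$, \eqref{L1} then gives
\[
\big|S\cap\{x<X,\ \delta\le u^\eps\le t_*-\delta\}\big|\le\sqrt\eps\,(X+\ell)\longrightarrow0 .
\]
By Fatou's lemma and symmetry, $\{\delta<|u_\lambda|<t_*-\delta\}$ is a null set. This property is preserved under almost everywhere limits, so it holds for all large $\lambda$. This proves (a).

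Since $v_\lambda$ is nondecreasing in each variable, the boundary of $\{v_\lambda>t_*/2\}$ is a $1$-Lipschitz graph over the line $X+Y=0$. By \eqref{outside}, it coincides with the coordinate half-axes outside $[0,\rho_0]^2$. Together with (a) and evenness in $y$, this proves (b).

The first assertion of (c) is Proposition~\ref{p:profile}. It implies that $\{v_\lambda>t_*/2\}$ converges locally in measure to $\{s>r_*\}$. The boundaries of these sets are uniformly Lipschitz graphs, so they converge locally uniformly.
\end{proof}

\end{document}
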